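# Two-Dimensional Spectroscopy of Trapped-Ion Polaritons with a Contrast Independent of the Chain Length

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a two-dimensional spectroscopy protocol for the $N$-quantum coherence between the phonon superfluid and the atomic insulator of an $N$-ion polariton chain. The weak-pulse scheme of Gessner, Schlawin and Buchleitner gives a signal that is exponentially small in $N$. We replace each weak pulse by a chirped global sideband pulse with one collective phase gate at its midpoint. Cycling the laser phase and the sign of this gate yields the $N$-quantum response function exactly, at any detuning and coupling, from a number of repetitions independent of $N$. The contrast approaches one after a time polynomial in $N$ and in the inverse of the smallest ion amplitude of the addressed mode. A dependence on this amplitude is unavoidable. The proof rests on a lower bound for the spectral gap of the Tavis–Cummings model with arbitrary couplings and detunings, valid in every excitation manifold.

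## I. Introduction

Polaritons form when two-level emitters exchange quanta coherently with bosonic modes. A chain of trapped ions realizes a lattice of such quasiparticles, with radial phonons in place of photons [1,2]. At one excitation per ion, a laser detuning tunes the ground state from a phonon superfluid to an atomic insulator. Multidimensional spectroscopy, adapted to ion traps in Refs. [3,4], can resolve the dynamics of these phases.

Gessner, Schlawin and Buchleitner [5] proposed to superpose the two phases with weak global sideband pulses and to isolate the resulting $N$-quantum coherence by phase cycling. They simulated two ions and argued that the scheme scales to long chains, since no ion is addressed individually. The signal, however, is of order $2N$ in the pulse area. We know of no later work that removes this obstacle.

Stronger global control is well developed when all ions couple equally to the driven mode. Chirped pulses then convert phonon Fock states into Dicke states [6], and the reachable unitaries have been characterized [7]. The superfluid occupies a mode with unequal amplitudes, which breaks permutation symmetry and leaves a $2^N$-dimensional problem. Bounding the duration of a chirp requires the gap of the corresponding Tavis–Cummings model. This gap has been computed at large size for equal couplings [8]. Recent Lee–Yang bounds cover arbitrary couplings in a broad class of spin models [9,10], but for exchange interactions they need a field that breaks excitation-number conservation.

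In this work, we give a protocol whose contrast does not decrease with $N$, and we prove the gap bound that makes its pulses efficient. Three ingredients are borrowed:

- A quadratic phase gate creates a superposition of opposite parities [11,12].
- Two opposite finite rotations give a commutator exactly [13]. This idea was recently applied to nonlinear spectroscopy in Ref. [14].
- The gap proof uses the signature condition that defines Lorentzian polynomials [15]. Jiang [16] and Wei [17] used semigroups preserving such polynomials to prove that sector energies of hard-core hopping models are convex in the particle number. Wei also studies spectral gaps.

The protocol, its limits, and the bound (12) on the gap within a manifold are, to our knowledge, new. All results are analytical.

## II. Background

### A. The polaritonic chain and its laser control

We use the model of Refs. [1,5], with $\hbar=1$:

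$$
H=\sum_{m=1}^N\nu_m b_m^\dagger b_m+\Delta N_s+g\sum_{k=1}^N\left(\sigma_k^+a_k+\sigma_k^-a_k^\dagger\right).\tag{1}
$$

Here $a_k$ annihilates a local phonon, and $b_m$ a phonon of the normal mode with rotating-frame frequency $\nu_m$. We write $n_k=\sigma_k^+\sigma_k^-$ and $N_s=\sum_k n_k$. The total number of excitations is conserved, and we set it to $N$. The two phases are represented by

$$
|\mathrm{phSF}\rangle=|\!\downarrow\cdots\downarrow\rangle\otimes\frac{(b_1^\dagger)^N}{\sqrt{N!}}|0\rangle,\qquad
|\mathrm{atI}\rangle=|\!\uparrow\cdots\uparrow\rangle\otimes|0\rangle ,\tag{2}
$$

and we define $X=|\mathrm{atI}\rangle\langle\mathrm{phSF}|$. The occupied mode is $b_1=\sum_kc_ka_k$, with real $c_k$ and $\sum_kc_k^2=1$. Reference [5] takes the lowest mode, but our results hold for any mode with $c_*=\min_k|c_k|>0$.

A global beam near the red sideband of $b_1$ generates

$$
H_p=\delta(t)N_s+\Omega(t)\left(e^{i\phi}J_+b_1+e^{-i\phi}J_-b_1^\dagger\right),\qquad J_\pm=\sum_kc_k\sigma_k^\pm .\tag{3}
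$$

As in Ref. [5], this assumes the Lamb–Dicke limit and a drive weak enough to resolve the mode. The pulse area is $\theta=\int|\Omega|\,dt$.

Between pulses the system evolves with a superoperator $\mathcal G(t)$. It may contain, besides $H$, any noise that conserves the excitation number, such as dephasing. The pulses themselves are taken to be noiseless.

### B. The $N$-quantum signal of weak pulses

Starting from $\rho_0=|\mathrm{phSF}\rangle\langle\mathrm{phSF}|$, Ref. [5] considers the pathway

$$
S=\operatorname{tr}\left\{n_j\,\mathcal G(t_3)\,\mathcal V_R^N\,\mathcal G(t_2)\,\mathcal V_L^N\,\mathcal G(t_1)\rho_0\right\},\tag{4}
$$

where $\mathcal V_L\rho=J_+b_1\rho$ and $\mathcal V_R\rho=\rho J_-b_1^\dagger$. It carries the phase signature $N(\phi_1-\phi_2)$ of the two pulses. Two difficulties arise.

First, on the $N$-excitation manifold $(J_+b_1)^N=(N!)^{3/2}\big(\prod_kc_k\big)X$. Each pulse contributes a further factor $\theta^N/N!$. The pathway, normalized by writing it in terms of $X$ and $X^\dagger$, therefore has the weight

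$$
N!\,\theta^{2N}\prod_kc_k^2\;\le\;\frac{N!}{N^N}\,\theta^{2N}\;\sim\;\sqrt{2\pi N}\,(\theta^2/e)^N .\tag{5}
$$

Second, the same signature and order are shared by pathways in which the second pulse acts partly on the ket and partly on the bra. At $t_3=0$ their sum is proportional to the $N$-fold commutator of $J_-b_1^\dagger$ with $n_j$. Since

$$
[J_-b_1^\dagger,n_j]=c_j\sigma_j^-b_1^\dagger,\qquad [J_-b_1^\dagger,\sigma_j^-b_1^\dagger]=0,
$$

the sum vanishes for every $N\ge2$. For $g=0$ and pure dephasing it vanishes at all $t_3$. Similar cancellations are known for noninteracting emitters [18].

## III. Results

### A. Probing the $N$-excitation manifold with chirped pulses

We use the sweep

$$
\delta(t)=\Lambda\left(1-\frac{2t}{T}\right),\qquad \Omega(t)=\Lambda-|\delta(t)|,\qquad 0\le t\le T,\tag{6}
$$

and denote the propagators of its two halves at $\phi=0$ by $W$ and $\widetilde W$. We also need the parity $\Pi=(-1)^{N_s}$ and the gate

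$$
K=e^{i\pi N_s^2/2}=e^{i\pi/4}\,\frac{1-i\Pi}{\sqrt2},\qquad K^2=\Pi .\tag{7}
$$

The second form follows by evaluating $K$ on even and odd $N_s$. Up to global spin rotations, $K$ is a Mølmer–Sørensen gate [12], which can be driven through the center-of-mass mode of another trap axis.

A *pulse* with sign $s=\pm1$ and laser phase $\phi$ consists of the first half of the sweep, the gate $K^{-s}$, the second half of the sweep, and the global rotation $\Pi$. It conserves the excitation number and needs no single-ion addressing.

The coupling $g$ is switched off during a pulse, and known global $z$ rotations are compensated by resetting laser phases. The remaining free evolution is generated by $\sum_m(\nu_m-\nu_1)b_m^\dagger b_m$. We denote it, over the duration of one pulse, by $\mathcal F$. It commutes with the pulse and leaves $X$, $\rho_0$ and $n_j$ invariant.

One repetition of the protocol runs as follows.

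1. Draw two signs $s_1,s_2$ and two phases $\phi_1,\phi_2\in\{2\pi l/(2N+1):l=0,\dots,2N\}$, independently and uniformly.
2. Prepare $\rho_0$ and wait for a time $t_1$.
3. Apply the pulse $(s_1,\phi_1)$ and wait for a time $t_2$.
4. Apply the pulse $(s_2,\phi_2)$ and wait for a time $t_3$.
5. Detect the fluorescence of ion $j$, with outcome $\ell\in\{0,1\}$ for $n_j$. Record $Y=4s_1s_2\,e^{-iN(\phi_1-\phi_2)}(\ell-\tfrac12)$.

Our main result is that, for all $N$, $\Delta$, $g$ and $T$,

$$
\mathbb E[Y]=|u|^2\,R(t_1,t_2,t_3;j),\qquad |Y|=2,\tag{8}
$$

where $u=(-1)^N\langle\mathrm{atI}|\widetilde WW|\mathrm{phSF}\rangle$ is the transfer amplitude of the sweep and

$$
R=\operatorname{tr}\Big\{n_j\,\mathcal G(t_3)\mathcal F\Big[\,\mathcal G(t_2)\mathcal F\big[X,\mathcal G(t_1)\rho_0\big],\;X^\dagger\Big]\Big\}.\tag{9}
$$

The function $R$ is the nonlinear response to the direct transition between the two phases. Its term with $X$ on the left and $X^\dagger$ on the right is the normalized pathway (4), with $\mathcal F$ accounting for the finite pulse duration. The mixed pathways of Sec. II B are absent.

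To derive Eq. (8), note that $\Pi$ anticommutes with $J_+b_1$. The sweep therefore satisfies $H_p(T-t)=-\Pi H_p(t)\Pi$, which gives $\widetilde W=\Pi W^\dagger\Pi$. At $\phi=0$, the pulse is

$$
\Pi\widetilde WK^{-s}W=W^\dagger K^sW=e^{is\pi/4}\,\frac{1-isO}{\sqrt2},\qquad O=W^\dagger\Pi W=\Pi\widetilde WW .
$$

A laser phase replaces the Hermitian operator $O$ by

$$
O_\phi=e^{i\phi N_s}Oe^{-i\phi N_s}=\sum_{q=-N}^Ne^{iq\phi}O_q ,
$$

where $O_q$ raises $N_s$ by $q$. The pulse thus acts as

$$
\mathcal U_{s,\phi}\,\rho=\tfrac12\left(\rho+O_\phi\rho O_\phi\right)-\tfrac{is}{2}\,[O_\phi,\rho].\tag{10}
$$

Within the manifold, $O_N$ must end in $|\mathrm{atI}\rangle$, where all modes are empty. Since $O$ conserves the occupations of the modes $m\ne1$, it must start from $|\mathrm{phSF}\rangle$. Hence $O_N=uX$ and $O_{-N}=u^*X^\dagger$.

Averaging with the weight $s$ retains only the commutator in Eq. (10). Averaging over the $2N+1$ phases with the weight $e^{\mp iN\phi}$ retains only $q=\pm N$. Therefore

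$$
\mathbb E\big[se^{-iN\phi}\,\mathcal U_{s,\phi}\,\rho\big]=-\tfrac i2u\,[X,\rho],\qquad
\mathbb E\big[se^{iN\phi}\,\mathcal U_{s,\phi}\,\rho\big]=\tfrac i2u^*[\rho,X^\dagger].\tag{11}
$$

Composing these two maps gives Eq. (8). The offset $\tfrac12$ in $Y$ drops out because $\mathbb E[s_1s_2]=0$.

After $N_{\rm rep}$ repetitions, the root-mean-square error of $R$ is at most $2/(|u|^2\sqrt{N_{\rm rep}})$. Nonadiabatic errors reduce the contrast $|u|^2$, but they neither shift nor add a resonance. The dynamical phase of the sweep cancels between the two pulses. Since $R(0,0,0;j)=1$, the contrast can be calibrated in the same experiment.

### B. Spectral gap and duration of the pulses

It remains to show that $|u|^2$ can be brought close to one efficiently. Consider the general Tavis–Cummings Hamiltonian

$$
H_{\rm TC}=\sum_{k=1}^N\delta_kn_k+\sum_{k=1}^Nw_k\left(\sigma_k^+b+\sigma_k^-b^\dagger\right),
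$$

with arbitrary real $\delta_k$ and real $w_k\neq0$. Let $\delta_*=\min_k\delta_k$, $w_*=\min_k|w_k|$ and $w^2=\sum_kw_k^2$. Appendix A proves that, in every manifold of $M\ge1$ excitations, the ground state is unique and the gap above it obeys

$$
\gamma_M\;\ge\;\frac{w_*^2}{\sqrt{\delta_*^2+4w^2}-\delta_*}.\tag{12}
$$

The bound has no explicit dependence on $N$ or $M$. As a general statement it is optimal within a factor of four: for $N=2$, $M=1$ and equal parameters, the exact gap is four times the right-hand side at every detuning.

Appendix B deduces that the gap is at least $c_*^2\Lambda/50$ along the whole sweep (6), and that

$$
1-|u|^2\le\left(\frac{C\,N^2}{c_*^6\,\Lambda T}\right)^2\tag{13}
$$

with an absolute constant $C$. Thus $\Lambda T=2CN^2/c_*^6$ guarantees a contrast of at least $3/4$ for every chain and every mode profile.

### C. Limits for weak and short pulses

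Strong pulses are necessary, and so is a dependence on $c_*$. Let $U$ be any pulse of area $\theta$ generated by Eq. (3), with arbitrary modulation of amplitude, phase and detuning. We also allow arbitrary spin operations that commute with all $n_k$, such as $K$. Appendix C shows that

$$
\alpha\equiv|\langle\mathrm{atI}|U|\mathrm{phSF}\rangle|\le\min\left\{\theta^N,\ \sqrt N\,c_*\,\theta\right\}.\tag{14}
$$

At $t_1=0$, the component of the state with signature $N\phi_1$ is a multiple of $X$, with a coefficient of modulus at most $\alpha$. This bounds the signal for any subsequent pulse and any readout. Moreover, the state has fidelity $1-\alpha^2$ with one that contains no $|\mathrm{atI}\rangle$ component. Distinguishing the two takes at least of order $\alpha^{-2}$ repetitions.

Every such scheme with a fixed area $\theta<1$ therefore needs exponentially many repetitions. For $|\Omega|\le\Lambda$, a signal of constant size requires $\Lambda T\gtrsim1/(\sqrt Nc_*)$. Together with Eq. (13), this settles the question of scalability for this class of pulses: **constant contrast is attainable with $\Lambda T$ polynomial in $N$ if and only if $1/c_*$ is polynomially bounded.**

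### D. $R(0,t_2,0)$: Lineshape of the coherence between the two phases

Using $[X,\rho_0]=X$, $X^\dagger n_j=X^\dagger$ and $n_jX^\dagger=0$, Eq. (9) reduces to

$$
R(0,t_2,0;j)=\langle\mathrm{atI}|\,\big(\mathcal G(t_2)X\big)\,|\mathrm{phSF}\rangle .\tag{15}
$$

The protocol thus measures the survival amplitude of the coherence itself. This includes the polaritonic regime $|\Delta|\lesssim g$, which Ref. [5] excludes.

Without noise, Eq. (15) equals $\langle\mathrm{atI}|e^{-iHt_2}|\mathrm{atI}\rangle\langle\mathrm{phSF}|e^{iHt_2}|\mathrm{phSF}\rangle$. Its spectrum is a probability distribution of energy differences. The two states have mean energies $N\Delta$ and $N\nu_1$, and each has energy variance $Ng^2$. The spectrum therefore has mean $N(\Delta-\nu_1)$ and variance $2Ng^2$.

For $g=0$, with collective and local dephasing described by the Lindblad operators $\sqrt{2\Gamma_c}\,N_s$ and $\sqrt{2\Gamma_l}\,n_k$, we obtain for all $t_1$ and $t_3$

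$$
R=\exp\left[-iN(\Delta-\nu_1)t_2-\left(N^2\Gamma_c+N\Gamma_l\right)t_2\right].\tag{16}
$$

The quadratic broadening discussed in Ref. [5] now appears on a resonance of unit weight, in a regime where the leading weak-pulse signal vanishes.

## IV. Summary & Outlook

Two chirped global pulses, each containing one collective gate, measure the $N$-quantum response between the superfluid and the insulator at a sampling cost independent of $N$. The pulse duration is controlled by a gap bound that holds for all couplings, detunings and excitation numbers of the Tavis–Cummings model.

Three limitations remain. First, Eq. (13) is a scaling guarantee rather than a practical estimate: its constant is large, and its exponents do not match the lower bound of Sec. III C. Second, the pulses must be short compared with the lifetime of the superposition they create. Third, the mode profile matters. The center-of-mass mode has $c_*=N^{-1/2}$, but the lowest radial mode of a long, harmonically confined chain can have very small amplitudes at the ends. Equation (14) shows that no modulation of that sideband can compensate for this, which motivates schemes that drive several modes.

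## Appendix A: Derivation of the spectral gap

### 1. Notation

By rephasing the spins, we write the coupling as $-\sum_kw_k(\sigma_k^+b+\sigma_k^-b^\dagger)$ with $w_k>0$. A basis state of manifold $M$ is labeled by its set $B$ of excited spins, with $|B|\le M$. We write $B\pm k$ for adding or removing an element. After each amplitude is multiplied by $\sqrt{(M-|B|)!}$, the operator $-H_{\rm TC}$ becomes

$$
(L_Mf)(B)=\sum_{k\in B}w_kf(B-k)+(M-|B|)\sum_{k\notin B}w_kf(B+k)-\sum_{k\in B}\delta_k\,f(B).\tag{A1}
$$

The off-diagonal entries are nonnegative and connect all sets. By the Perron–Frobenius theorem, the ground energy $E_M$ is simple and has a positive eigenvector. Every positive solution of $\dot f=L_Mf$ stays positive and is asymptotic, as the imaginary time $\tau\to\infty$, to $e^{-E_M\tau}$ times such an eigenvector. We set

$$
D=\tfrac12\left(\sqrt{\delta_*^2+4w^2}-\delta_*\right)>0,\qquad\beta_k=w_k/D,
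$$

so that $D+\delta_*=w^2/D$.

### 2. A preserved linear inequality

Let $f>0$ solve $\dot f=L_{M+1}f$. For $|B|\le M$, define

$$
r(B)=f(B)-\sum_{k\notin B}\beta_kf(B+k),\qquad
\mu(B)=\sum_{k\in B}w_k\beta_k-\sum_{k\notin B}w_k\beta_k .
$$

Inserting Eq. (A1) gives

$$
\dot r(B)=(L_Mr)(B)+\mu(B)f(B)+\sum_{k\notin B}(w_k+\beta_k\delta_k)f(B+k).
$$

Eliminating $f(B)$ in favor of $r(B)$, we find

$$
\dot r(B)=(L_Mr)(B)+\mu(B)r(B)+\sum_{k\notin B}\beta_k\big(D+\delta_k+\mu(B)\big)f(B+k).\tag{A2}
$$

The last sum is nonnegative because $\mu(B)\ge-w^2/D$. The remaining terms form a matrix with nonnegative off-diagonal entries. Hence $r\ge0$ at $\tau=0$ implies $r\ge0$ at all later times.

### 3. A preserved signature

We add two auxiliary labels $x,y$, with $w_x=w_y=\delta_x=\delta_y=0$. From now on $f$ is defined on the subsets of $\{1,\dots,N,x,y\}$ with at most $M+1$ elements. Fix $0<\epsilon<w_*^2/D$ and let

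$$
\dot f(B)=(L_{M+1}f)(B)-\epsilon\,\mathbf 1[x,y\in B]\,f(B).\tag{A3}
$$

This equation splits into four blocks. Sets with no auxiliary label evolve with $L_{M+1}$. Sets with only $x$, or only $y$, evolve with $L_M$. Sets with both evolve with $L_{M-1}-\epsilon$.

For $|B|\le M-1$, let $A_B$ be the symmetric matrix of the quadratic form

$$
Q_B(\xi)=\xi_0^2f(B)+2\xi_0\sum_{i\notin B}\xi_if(B+i)+\sum_{\substack{i,j\notin B\\ i\ne j}}\xi_i\xi_jf(B+i+j).\tag{A4}
$$

We call $f$ *regular* if $f>0$ and every $A_B$ is nonsingular with exactly one positive eigenvalue. This open condition is a strict form of the Lorentzian property [15]. The key step is that the property survives the extra decay $\epsilon$.

*Claim.* If at $\tau=0$ the function $f$ is regular and its first block satisfies $r\ge0$, then $f$ is regular for all $\tau\ge0$.

We use a standard fact. Let $A$ be symmetric with at most one positive eigenvalue. Then

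$$
v^TAv\ge0,\quad Av\ne0,\quad v^TA\xi=0\qquad\Longrightarrow\qquad\xi^TA\xi\le0.\tag{A5}
$$

Indeed, if $\xi^TA\xi>0$, then $A$ is negative semidefinite on the $A$-orthogonal complement of $\xi$, which contains $v$. Thus $v^TAv=0$, and the Cauchy–Schwarz inequality on this complement gives $Av=0$, a contradiction.

Suppose that regularity first fails at $\tau_0>0$. At that time $f$ is still positive, every $A_B$ has at most one positive eigenvalue, and some $A_B$ has a null vector $\xi\neq0$. We show that $\dot Q_B(\xi)<0$.

Put $n=M+1-|B|\ge2$. The three sums in Eq. (A1) contribute to $\dot Q_B(\xi)$, respectively,

$$
\begin{aligned}
&\sum_{k\in B}w_kQ_{B-k}(\xi)+2\sum_{k\notin B}w_k\xi_k\big[(A_B\xi)_0-\xi_kf(B+k)\big],\\
&\sum_{k\notin B}w_k\big[(n-2)\,Q_{B+k}(\xi)+2\xi_0(A_B\xi)_k\big],\\
&-\sum_{k\in B}\delta_k\,Q_B(\xi)-2\sum_{k\notin B}\delta_k\xi_k(A_B\xi)_k .
\end{aligned}
$$

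In $Q_{B-k}$ we set $\xi_k=0$. In $Q_{B+k}$, which is needed only for $n\ge3$, we delete the entry $\xi_k$.

If $B$ contains $x$ or $y$, the $\epsilon$ term has the form of the third line and vanishes on a null vector. Using $A_B\xi=0$, we obtain

$$
\begin{aligned}
\dot Q_B(\xi)={}&\sum_{k\in B}w_kQ_{B-k}(\xi)+(n-2)\sum_{k\notin B}w_kQ_{B+k}(\xi)\\
&-2\sum_{k\notin B}w_k\xi_k^2f(B+k)-2\epsilon\,\mathbf 1[x,y\notin B]\,\xi_x\xi_yf(B+x+y).
\end{aligned}\tag{A6}
$$

Equation (A4) shows that

$$
(A_{B-k}\xi)_k=(A_B\xi)_0=0,\qquad(A_{B+k}\xi)_0=(A_B\xi)_k=0 .
$$

We apply Eq. (A5) with $v$ equal to the coordinate vectors $e_k$ and $e_0$, respectively. It follows that the first two sums in Eq. (A6) are nonpositive.

It remains to bound the last term when $x,y\notin B$. Write $\xi=\xi'+\xi''$, where $\xi''$ contains the entries $x$ and $y$. Since $A_B\xi'=-A_B\xi''$, we have

$$
Q_B(\xi')=Q_B(\xi'')=2\xi_x\xi_yf(B+x+y).
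$$

The last term is therefore $-\epsilon Q_B(\xi')$. For ions $j,k\notin B$, we use

$$
2\xi_0\xi_k\ge-\beta_k\xi_0^2-\frac{\xi_k^2}{\beta_k},\qquad
2\xi_j\xi_k\ge-\frac{\beta_j}{\beta_k}\xi_k^2-\frac{\beta_k}{\beta_j}\xi_j^2 .
$$

With $r(B)\ge0$ and $r(B+k)\ge0$, and with sums over the ions outside $B$, this gives

$$
Q_B(\xi')\ge\xi_0^2\,r(B)-\sum_k\frac{\xi_k^2}{\beta_k}\Big[f(B+k)+\sum_{j\ne k}\beta_jf(B+k+j)\Big]\ge-2\sum_k\frac{\xi_k^2}{\beta_k}f(B+k).
$$

In all cases, then,

$$
\dot Q_B(\xi)\le-2\sum_k\left(w_k-\frac{\epsilon}{\beta_k}\right)\xi_k^2f(B+k).\tag{A7}
$$

Since $\epsilon<w_k\beta_k$, this is strictly negative unless $\xi_k=0$ for all ions $k\notin B$.

Suppose that these entries all vanish. If $B$ contains $x$ or $y$, the principal submatrix of $A_B$ on the remaining indices in $\{0,x,y\}$ is nonsingular, which forces $\xi=0$. If $B$ contains neither, then $\xi_0\ne0$, because the $\{x,y\}$ submatrix is nonsingular. The last term of Eq. (A6) then equals $-\epsilon\xi_0^2f(B)<0$. Hence $\dot Q_B(\xi)<0$ in every case.

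At time $\tau_0-h$, the form $Q_B$ restricted to the span of $e_0$ and $\xi$ has the matrix

$$
\begin{pmatrix}f(B)+O(h)&O(h)\\ O(h)&h\,|\dot Q_B(\xi)|+O(h^2)\end{pmatrix}.
$$

It is positive definite for small $h>0$. So $A_B$ had two positive eigenvalues before $\tau_0$, which is a contradiction. This proves the claim.

### 4. From the signature to the gap

Take $f(B)=\eta^{|B|}$ with $\eta=1/\sum_k\beta_k$. Then $r\ge0$. The Schur complement of the $00$ entry of each $A_B$ is a negative multiple of the identity, so $f$ is regular.

Let $\varphi_0>0$ be the ground eigenvector of $L_M$, and let $\varphi_1$ be a real eigenvector of the first excited level. Add $\zeta\varphi_1$ to the block containing only $y$. For small $\zeta\ne0$, the claim applies to this initial condition.

Fix a set $B$ of at most $M-1$ ions. For $i,j\notin B$, define

$$
p_{ij}=\frac{f(B)f(B+i+j)}{f(B+i)f(B+j)}\quad(i\ne j),\qquad p_{ii}=0 .
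$$

By the Schur complement, regularity makes the matrix $(1-p_{ij})$ positive definite. It is thus the Gram matrix of unit vectors with mutual distances $\sqrt{2p_{ij}}$. Hence $p_{ij}\le2$, and the triangle inequality gives, for every ion $k\notin B$,

$$
|p_{ky}-p_{kx}|\le2\sqrt{2\,p_{xy}}.\tag{A8}
$$

As $\tau\to\infty$, the Perron–Frobenius asymptotics of the four blocks show that $p_{kx}$ tends to a positive constant, while

$$
p_{xy}\sim\text{const}\times e^{-(\chi+\epsilon)\tau},\qquad\chi=E_{M+1}+E_{M-1}-2E_M .
$$

Since $p_{xy}\le2$ for arbitrarily small $\epsilon$, we have $\chi\ge0$.

Next, $p_{ky}/p_{kx}=G(B+k)/G(B)$, where

$$
G(B)=\frac{f(B+y)}{f(B+x)}=1+\zeta e^{-\gamma_M\tau}\left[\kappa\,\frac{\varphi_1(B)}{\varphi_0(B)}+o(1)\right]
$$

with a constant $\kappa>0$. The ratio $\varphi_1/\varphi_0$ is not constant, and the pairs $(B,B+k)$ connect all basis states of manifold $M$. For some such pair, the left-hand side of Eq. (A8) is therefore asymptotic to a nonzero multiple of $e^{-\gamma_M\tau}$. Equation (A8) then forces $\gamma_M\ge(\chi+\epsilon)/2$. Letting $\epsilon\to w_*^2/D$ yields

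$$
\gamma_M\ge\frac\chi2+\frac{w_*^2}{2D}\ge\frac{w_*^2}{2D},
$$

which is Eq. (12).

## Appendix B: Derivation of the pulse duration

The sweep acts in the subspace where the modes $m\neq1$ are empty. There, the phonon number $\hat n=b_1^\dagger b_1$ equals the number of unexcited spins. If $\psi$ has $\hat n=n$, the Cauchy–Schwarz inequality gives

$$
\|J_+\psi\|\le\Big(\sum_k\|\sigma_k^+\psi\|^2\Big)^{1/2}=\sqrt n\,\|\psi\|,\qquad\text{so}\qquad\|J_+b_1\psi\|\le n\|\psi\|.\tag{B1}
$$

For $V=J_+b_1+J_-b_1^\dagger$, it follows that $\|V\|\le2N$ and $|\langle V\rangle|\le\langle2\hat n+1\rangle$.

We apply Eq. (12) with $w=\Omega$ and $w_*=c_*\Omega$, and use $|\delta|+\Omega=\Lambda$. There are three ranges.

- For $\delta\ge0$, the gap is at least $c_*^2\big(\sqrt{\delta^2+4\Omega^2}+\delta\big)/4\ge c_*^2\Lambda/4$. At $\Omega=0$ it equals $\Lambda$.
- For $\delta<0$ and $\Omega\ge\Lambda/5$, the denominator in Eq. (12) is at most $2\Lambda$. The gap is at least $c_*^2\Lambda/50$.
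- For $\delta<0$ and $\Omega\le\Lambda/5$, we have $H_p=|\delta|\hat n+\Omega V$ up to a constant. This operator has zero expectation in $|\mathrm{atI}\rangle$. On the orthogonal complement $\hat n\ge1$, so its expectation is at least $|\delta|-3\Omega\ge\Lambda/5$. By the min–max principle, the gap is at least $\Lambda/5$.

The gap is therefore at least $\gamma=c_*^2\Lambda/50$ throughout. The ground state is $|\mathrm{phSF}\rangle$ at $t=0$ and $|\mathrm{atI}\rangle$ at $t=T$.

We use the following case of Theorem 3 of Ref. [19]. Let $H(z)$, $0\le z\le1$, be affine in $z$, with $\|H'\|\le h$. Assume a simple lowest eigenvalue with projector $P(z)$ and gap at least $\gamma$. If the path is traversed at constant speed in time $T'$, the propagator $U$ satisfies

$$
\|UP(0)U^\dagger-P(1)\|\le\frac1{T'}\left(\frac{2h}{\gamma^2}+\frac{7h^2}{\gamma^3}\right).
$$

Each half of the sweep has $T'=T/2$ and $h=3N\Lambda\ge\gamma$. Adding the two errors gives

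$$
\sqrt{1-|u|^2}\le\frac{36\,h^2}{\gamma^3T},
$$

which is Eq. (13) with $C=36\cdot9\cdot50^3$.

## Appendix C: Derivation of the bound on the pulse area

Let $\psi(t)$ evolve from $|\mathrm{phSF}\rangle$ under the pulse Hamiltonian $H(t)$. For any fixed projector $P$, the Schrödinger equation implies

$$
\frac{d}{dt}\|P\psi\|\le\|PH(t)(1-P)\psi\| .
$$

If $P$ is a function of the $n_k$, operations commuting with all $n_k$ do not contribute.

For $P=n_k$, the right-hand side is at most $|\Omega|\,|c_k|\sqrt N$. Choosing the ion with $|c_k|=c_*$ gives $\alpha\le\|n_k\psi\|\le\sqrt Nc_*\theta$.

Now let $P_m$ project onto $N_s\ge m$. By Eq. (B1),

$$
\frac{d}{dt}\|P_m\psi\|\le(N-m+1)\,|\Omega|\,\|P_{m-1}\psi\| .
$$

Induction from $\|P_0\psi\|=1$ gives $\|P_m\psi\|\le\binom Nm\theta^m$, where $\theta$ is the area accumulated so far. For $m=N$ we obtain $\alpha\le\theta^N$, which completes Eq. (14).

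## References

[1] P. A. Ivanov, S. S. Ivanov, N. V. Vitanov, A. Mering, M. Fleischhauer, and K. Singer, Phys. Rev. A **80**, 060301 (2009).

[2] K. Toyoda, Y. Matsuno, A. Noguchi, S. Haze, and S. Urabe, Phys. Rev. Lett. **111**, 160501 (2013).

[3] M. Gessner, F. Schlawin, H. Häffner, S. Mukamel, and A. Buchleitner, New J. Phys. **16**, 092001 (2014).

[4] A. Lemmer, C. Cormick, C. T. Schmiegelow, F. Schmidt-Kaler, and M. B. Plenio, Phys. Rev. Lett. **114**, 073001 (2015).

[5] M. Gessner, F. Schlawin, and A. Buchleitner, *Probing polariton dynamics in trapped ions with phase-coherent two-dimensional spectroscopy*, arXiv:1509.02410.

[6] I. E. Linington and N. V. Vitanov, *Robust creation of arbitrary-sized Dicke states of trapped ions by global addressing*, arXiv:0708.3216.

[7] P. Deliyannis and I. Marvian, *Global control with the Tavis-Cummings interaction*, arXiv:2606.12906.

[8] W. V. Pogosov, D. S. Shapiro, L. V. Bork, and A. I. Onishchenko, arXiv:1612.01774.

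[9] C. Rayudu and J. Takahashi, *Spectral gap of Lee-Yang Hamiltonians*, arXiv:2607.10765.

[10] S. Bravyi, D. Gosset, Y. Liu, and B. Wong, *Efficient quantum algorithm for Heisenberg spin systems*, arXiv:2607.14401.

[11] B. Yurke and D. Stoler, Phys. Rev. Lett. **57**, 13 (1986).

[12] K. Mølmer and A. Sørensen, Phys. Rev. Lett. **82**, 1835 (1999).

[13] K. Mitarai and K. Fujii, *Methodology for replacing indirect measurements with direct measurements*, arXiv:1901.00015.

[14] L. Xiong, X. Wang, X. Cai, and X. Yuan, *A unified framework for efficient quantum simulation of nonlinear spectroscopy*, arXiv:2604.16164.

[15] P. Brändén and J. Huh, *Lorentzian polynomials*, Ann. of Math. **192**, 821 (2020).

[16] W. Jiang, *Discrete concavity of token-graph spectral radii via Lorentzian semigroups*, arXiv:2609.25037.

[17] D. Wei, *Generators of stability-preserving semigroups, spectral gaps, and classical ground-state computation*, arXiv:2609.26802.

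[18] S. Mukamel, J. Chem. Phys. **145**, 041102 (2016).

[19] S. Jansen, M.-B. Ruskai, and R. Seiler, J. Math. Phys. **48**, 102111 (2007).
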